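# The Strong Slope Conjecture for 3-Braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Strong Slope Conjecture predicts that the two leading terms in the degree of the colored Jones polynomial of a knot give the boundary slope and the normalized Euler characteristic of an essential surface. We prove it for all knots that are closed 3-braids, with explicit degrees and explicit surfaces.

*2020 Mathematics Subject Classification:* 57K14; 57K10; 57K16; 20F36

## 1 Introduction

Which surfaces in the exterior of a knot $K$ can be seen from its colored Jones polynomial? Let $d_K(n)$ be the maximal degree of the $n$-th colored Jones polynomial. Garoufalidis [9] showed that for large $n$
$$d_K(n)=\tfrac14 s(n)\,n^2+\tfrac12\xi(n)\,n+c(n)$$
with periodic coefficients. His Slope Conjecture [8] says that each value of $s(n)$ is a boundary slope. Kalfagianni and Tran [14] refined it to the *Strong Slope Conjecture*, which we take in the formulation of [2]: each value of $s(n)$ is attained at some $n$ for which there is an essential surface $S$ with
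$$\text{slope}(S)=s(n),\qquad \chi(S)/\#S=\xi(n).$$
Here $\#S$ is the number of sheets of $S$. The minimal degree is covered by passing to the mirror image.

The strong conjecture is known for adequate knots, torus knots and their iterated cables [6, 14], for graph knots [3], for many Montesinos knots [10], and for certain Whitehead doubles [2]. Closed 3-braids are semiadequate [20], which accounts for one of their two extreme degrees. The other degree was treated for particular families, notably the two-parameter family of 2-fusion knots [5, 11].

Here we settle the conjecture for all 3-braids. A 3-braid knot that is not a torus knot is the closure of a braid
$$\beta=\Delta^{2k}w,\qquad w=\sigma_2^{a_1}\sigma_1^{-b_1}\cdots\sigma_2^{a_r}\sigma_1^{-b_r},\qquad k\in\mathbb Z,\quad r,a_j,b_j\ge1. \tag{1.1}$$
(We count the unknot among the torus knots.) Put
$$a=\sum a_j,\qquad b=\sum b_j,\qquad e=6k+a-b,\qquad g=2k+a-b,\qquad h=a+2k.$$

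**Theorem 1.1.** *Every knot of braid index at most $3$ satisfies the Strong Slope Conjecture. If $K$ is the closure of* (1.1) *and is not a torus knot, then $d_K(n)=\frac14sn^2+\frac12\xi n+O(1)$, where*

1) *for $k>b$* (*over-twisted* case),
$$s=\frac{3e}2+\frac{(a+b)^2}{2g},\qquad \xi=-\frac{(k-1)(a+b)}{g};$$

2) *for $0\le k\le b$* (*spanning* case),
$$s=2a+8k,\qquad \xi=1-b;$$

3) *for $-a/3<k<0$* (*under-twisted* case),
$$s=\frac{2(a+3k)^2}{h},\qquad \xi=1-b+\frac{k(a-2)}{h};$$

4) *for $k\le -a/3$* (*Seifert* case),
$$s=0,\qquad \xi=e+3.$$

*There is one exception: in family* 3, *if $a$ is odd and $k(n-1)\equiv1 \pmod h$, the linear coefficient is $\xi+2k/h$ instead of $\xi$. In each family the exterior of $K$ contains an essential surface $S$ of slope $s$ with $\chi(S)/\#S=\xi$.*

The exception never occurs for $n\equiv1\pmod h$, and torus knots are covered by [14]. So the first sentence of the theorem follows from the rest.

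Families 1 and 3 contain the fractional slopes. For example, $(k,a,b)=(2,1,1)$ is the $(-2,3,7)$-pretzel knot, with $s=37/2$, and $(-1,5,1)$ is the knot $8_{20}$, with $s=8/3$. Both values agree with [8]. The exception comes from a cancellation of leading terms, like the one Lee [16] studied for pretzel knots. It explains the period 3 known for the linear coefficient of $8_{20}$ [2].

The method comes from Stoimenow's classification of everywhere equivalent 3-braids [21]. There the Jones polynomial is treated as a Burau trace. The full twists are split off as a scalar, and the extreme degree of the remaining trace is read from the word, where it cannot cancel [21, Lemmas 3.1 and 4.2]. (The form (1.1) is used in a related way in [7].) We carry this out in every summand of the colored theory, and find which summand wins. Its label tells us how often the required surface meets the braid axis.

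Section 3 proves the degree formulas, and Section 4 constructs the surfaces. No computer calculation is used.

## 2 Preliminaries

### 2.1 Colored Jones polynomial

We write $t=q^{-2}$ for the variable of the Jones polynomial, and put $x=q^2$. The colored Jones polynomial $J_K(n)$ has zero framing, and takes on the unknot the value $[n]=(q^n-q^{-n})/(q-q^{-1})$. Thus $-2d_K(n)$ is the lowest exponent of $q$ in $J_K(n)$. Throughout, $N=n-1$.

We write $\binom{j}{\nu}_x$ for the Gaussian binomial coefficient, a polynomial in $x$ with constant term 1. The symbol $O(x^j)$ stands for a power series divisible by $x^j$.

### 2.2 Braid groups and words

Let $\sigma_1,\sigma_2$ be the Artin generators of $B_3$, and $\delta=\sigma_1\sigma_2$. The full twist $\Delta^2=\delta^3$ is central. By Murasugi's classification [17], a 3-braid that closes to a knot is conjugate to a power of $\delta$ or to a braid (1.1).

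The exponent sum of (1.1) is $e$. Since a 3-cycle is an even permutation, $a+b$ is even. Mirroring replaces $(k,a,b)$ by $(-k,b,a)$. We assume from now on that $K$ is not a torus knot. In particular, $k=0$ implies $a,b\ge2$, and $k=b$ implies $b\ge2$.

The *bands* are $\sigma_2$ and its two conjugates under powers of $\delta$. If the three punctures form an equilateral triangle, then $\delta$ is the counterclockwise rotation by $120^\circ$, and the bands are the half twists along the three sides. For each band $\sigma$, the element $\sigma\delta^{-1}$ is the inverse of a band. In particular,
$$\sigma_1^{-1}=\sigma_2\delta^{-1}. \tag{2.1}$$

### 2.3 Braid representations

Let $V_N$ be the $(N+1)$-dimensional simple $U_q(\mathfrak{sl}_2)$-module. For $0\le m\le3N$ with $m\equiv N\pmod 2$, the group $B_3$ acts on $\operatorname{Hom}(V_m,V_N^{\otimes3})$. Call this representation $\rho_m$, with the framing correction included, and put
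$$i=\tfrac12|N-m|,\qquad l=\min\bigl(m,\tfrac12(3N-m)\bigr).$$
The following facts are standard (see [18, 15]). The generator $\sigma_1$ is diagonal in the basis in which the first two factors are fused to $V_{2c}$, and $\sigma_2$ in the basis in which the last two are. In both cases the eigenvalues are
$$\lambda_c=(-1)^{N-c}q^{c(c+1)-N(N+2)},\qquad i\le c\le i+l.$$
Moreover,
$$\rho_m(\Delta^2)=q^{(m(m+2)-9N(N+2))/2},\qquad J_K(n)=\sum_m[m+1]\operatorname{tr}\rho_m(\beta). \tag{2.2}$$

The transition matrix between the two bases consists of $6j$-symbols. Up to a non-zero factor depending only on $c$ and one depending only on $c'$, its $(c,c')$ entry is the Racah sum [15]
$$\sum_z\frac{(-1)^z[z+1]!}{\prod_{T}[z-T]!\ \prod_{T'}[T'-z]!}. \tag{2.3}$$
With $N'=(N+m)/2$, here $T$ runs over $N+c,\ N'+c,\ N+c',\ N'+c'$, and $T'$ runs over $N+N',\ N+c+c',\ N'+c+c'$.

We also use the model of Jackson and Kerler [13, Section 2]. The module $V_N$ has a basis $v_0,\dots,v_N$ with $q^Hv_j=q^{N-2j}v_j$ and $Ev_j=v_{j-1}$. On a tensor product, $E$ acts by $E\otimes q^H+1\otimes E$. A generator of the braid group acts by $q^{-N}\mathcal R$, and from their formula for $\mathcal R$ we need only this:

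(R) The coefficient of $v_0\otimes v_j$ in $\mathcal Rf$ is $q^{-Nj}$ times the coefficient of $v_j\otimes v_0$ in $f$.

### 2.4 Essential surfaces

Let $M$ be the exterior of $K$ and $S\subset M$ a properly embedded surface, possibly one-sided. The number of *sheets* $\#S$ is the number of times $\partial S$ meets a meridian. We call $S$ *essential* if the frontier $\tilde S$ of its regular neighborhood is incompressible and boundary incompressible. Since $\partial M$ is a torus, incompressibility suffices when all components of $S$ have negative Euler characteristic.

Let $X$ be $M$ cut along $S$, and let $\partial_hX\cong\tilde S$ be the part of $\partial X$ coming from $S$. The next lemma is the usual argument for books of $I$-bundles.

**Lemma 2.1.** *Suppose $X=G\cup Y$, where $Y$ is an $I$-bundle with horizontal boundary $Y\cap\partial_hX$, and $G$ is a disjoint union of solid tori. Suppose $G\cap Y$ consists of vertical annuli, the* sutures, *and the rest of $\partial G$ lies in $\partial_hX$. Assume that for each solid torus*

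- *the sutures are essential on its boundary, and together have geometric intersection number at least $2$ with a meridian;*
- *its core has non-zero linking number with $K$.*

*Then $\tilde S$ is incompressible.*

*Proof.* Each suture is homologous to a non-zero multiple of a core, so it is incompressible. Suppose $\partial_hX$ has a compressing disc in $X$, and choose one meeting the sutures in the fewest components. By surgery along innermost circles and outermost trivial arcs, all these components are spanning arcs of the sutures.

If there is none, the disc lies in $G$ or in $Y$. This is impossible, because in both the horizontal boundary is $\pi_1$-injective.

Otherwise there is an outermost subdisc, bounded by one spanning arc and one arc in $\partial_hX$. It does not lie in $Y$, since a fibre is not homotopic, with fixed ends, into the horizontal boundary. Nor does it lie in $G$. Its boundary would cross the sutures exactly once, whereas a trivial curve on $\partial G$ crosses them an even number of times, and a meridian at least twice. $\square$

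## 3 Proof of the degree formulas

### 3.1 Triangular matrices

We first bring $\rho_m$ into a form that generalizes the Burau matrices. Such $q$-Pascal forms of representations of $B_3$ appear in [1]. We derive the normalization that we need.

**Lemma 3.1.** *In a suitable basis, indexed by $0\le p\le l$, we have $\rho_m(\sigma_2)=\lambda_iA$ and $\rho_m(\sigma_1^{-1})=\lambda_{i+l}^{-1}B$, where*
$$A_{pp'}=(-1)^p\,x^{ip'+p'(p'+1)/2}\binom{l-p}{p'-p}_x\qquad(p'\ge p),$$
$$B_{pp'}=(-1)^p\,x^{(i+l-p)p'+p'(p'+1)/2}\binom{p}{p'}_x\qquad(p'\le p),$$
*and all other entries vanish.*

*Proof.* Let first $m\ge N$, so that $i+l=N$. The space of $\rho_m$ consists of the vectors
$$f=\sum_{p+j+u=l}f(p,j,u)\,v_p\otimes v_j\otimes v_u$$
with $Ef=0$. This equation reads
$$f(p,j+1,u)=-q^{N-2j}f(p+1,j,u)-q^{2u-N}f(p,j,u+1).$$
Hence the numbers $f_p=f(p,0,l-p)$ are free coordinates. Induction on $j$, using $\binom{j+1}{\nu}_x=\binom{j}{\nu-1}_x+x^\nu\binom j\nu_x$, gives
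$$f(p,j,u)=(-1)^j\sum_{\nu=0}^jq^{N(2\nu-j)+(j-\nu)(2u+j-3\nu-1)-\nu(\nu-1)}\binom j\nu_xf_{p+\nu}. \tag{3.1}$$
By (R),
$$(\sigma_2f)_p=q^{-N-N(l-p)}f(p,l-p,0),\qquad(\sigma_1^{-1}f)_p=q^{N+Np}f(0,p,l-p).$$
Substituting (3.1) gives the matrix entries $\lambda_iA_{pp'}q^{F(p')-F(p)}$ and $\lambda_N^{-1}B_{pp'}q^{F(p')-F(p)}$, where $F(p)=p(p+1)-2lp$. In the coordinates $q^{F(p)}f_p$ we obtain the claim.

Now let $m<N$. Replace $(N,m)$ by $\bigl((N+m)/2,\,(3N-m)/2\bigr)$, a pair of the kind just treated. This preserves $i$, $l$ and the ratios of the $\lambda_c$. It interchanges $N$ and $N'$, so it also preserves the sum (2.3); this is the Regge symmetry. Thus the two transition matrices agree after rescaling the eigenvectors. The two representations are therefore isomorphic, up to multiplying both generators by one scalar. $\square$

### 3.2 Extreme terms

The next lemma is the colored counterpart of the span calculation in [21]. We need one term beyond the extreme one.

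**Lemma 3.2.** *For the word $w$ in* (1.1),
$$\operatorname{tr}\rho_m(w)=\lambda_i^a\lambda_{i+l}^{-b}\Bigl(1-r\,x^{i+1}\frac{1-x^l}{1-x}+O(x^{2i+2})\Bigr).$$

*Proof.* Expand the trace of the product of the matrices $A$ and $B$ as a sum over cyclic sequences of indices. The zero sequence contributes 1.

All entries of $A$ and $B$ are polynomials in $x$. Those in column 1 are divisible by $x^{i+1}$, and those in later columns by $x^{2i+3}$. So modulo $x^{2i+2}$ the only further contributions come from sequences with a single non-zero index, equal to 1.

Since $B_{01}=A_{10}=0$, that index must stand between a factor $A$ and a following factor $B$. There are $r$ such places. Each contributes $A_{01}B_{10}=-x^{i+1}\binom l1_x$. $\square$

The $m$-th summand of (2.2) is therefore
$$\varepsilon_m\,q^{-D(m)}\,\frac{1-x^{m+1}}{1-x}\Bigl(1-r\,x^{i+1}\frac{1-x^l}{1-x}+O(x^{2i+2})\Bigr), \tag{3.2}$$
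where $\varepsilon_m=(-1)^{a(N-i)+b(N-i-l)}$ and
$$D(m)=m+\tfrac k2\bigl(9N(N+2)-m(m+2)\bigr)+a\bigl(N(N+2)-i(i+1)\bigr)-b\bigl(N(N+2)-(i+l)(i+l+1)\bigr).$$
Up to additive constants depending only on $k,a,b$, this is
$$D(m)=\tfrac34en^2+\bigl(\tfrac12(a+b)n+1-k\bigr)m-\tfrac14gm^2\qquad(m\le N), \tag{3.3}$$
$$D(m)=(a+4k)n^2+(1-b)n-(2kn+a-2)i-hi^2\qquad(m\ge N). \tag{3.4}$$
The increments are
$$D(m+2)-D(m)=2-2k(m+2)+a(N-m)+b(N+m+2)\qquad(m+2\le N), \tag{3.5}$$
$$D(m+2)-D(m)=2\bigl(1-kN-h(i+1)\bigr)\qquad(m\ge N). \tag{3.6}$$
Note that (3.5) is positive whenever $k\le b$, and (3.6) is negative whenever $k\ge0$.

### 3.3 Summation

Let $N$ be large. If the summands with maximal $D(m)$ have the same sign $\varepsilon_m$, then $2d_K(n)=\max D(m)$. We go through the four families.

**Case 1.** $k>b$. Then $g>a+b$, and the maximum lies near $m=(a+b)n/g<N$. It is attained at one value of $m$, or at two consecutive ones. In this range $\varepsilon_{m+2}/\varepsilon_m=(-1)^{a+b}=1$, so nothing cancels. Maximizing (3.3) gives
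$$2d_K(n)=\tfrac34en^2+\frac{\bigl(\frac12(a+b)n+1-k\bigr)^2}{g}+O(1),$$
as claimed.

**Case 2.** $0\le k\le b$. The unique maximum is at $m=N$. Formula (3.4) with $i=0$ gives the claim.

**Case 3.** $-a/3<k<0$. Now $h>-k\ge1$, and the maximum lies in the range $m>N$, near $i=-kn/h$. By (3.4) its value is
$$D_0=(a+4k)n^2+(1-b)n+\frac{(2kn+a-2)^2}{4h}+O(1)=\tfrac12sn^2+\xi n+O(1).$$
In this range $\varepsilon_{m+2}/\varepsilon_m=(-1)^a$.

**Case 3.1.** Either $a$ is even, or $h$ does not divide $1-kN$. By (3.6) the maximum is unique, or it is attained twice with equal signs. Thus $2d_K(n)=D_0$.

**Case 3.2.** $a$ is odd, and $h(i_0+1)=1-kN$ for an integer $i_0$. These are the exceptional colors. By (3.6), the summand with $i=i_0+j$ has $D=D_0-hj(j-1)$.

We compute $q^{D_0}J_K(n)$ modulo $x^{i_0+2}$. Put $L=\lceil\sqrt N\rceil+1$. Since $i_0/N\to-k/h\in(0,1)$, the range $1-L\le j\le L$ is contained in $0\le i\le N$. The function $D$ decreases on both sides of its maximum, so all summands outside this range contribute $O(x^N)$.

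Inside the range, the terms $x^{m+1}$, $x^{i+1+l}=x^{N+1}$ and $O(x^{2i+2})$ in (3.2) vanish modulo $x^{i_0+2}$. Hence
$$\pm(1-x)\,q^{D_0}J_K(n)\equiv\sum_{j=1-L}^{L}(-1)^jx^{hj(j-1)/2}-\frac{r\,x^{i_0+1}}{1-x}\sum_{j=1-L}^{L}(-1)^jx^{hj(j-1)/2+j}.$$
The first sum vanishes, by the symmetry $j\leftrightarrow1-j$. In the second sum all exponents with $j\ne0$ are positive, because $h\ge2$. So the right side is congruent to $-r\,x^{i_0+1}$, and
$$2d_K(n)=D_0-2(i_0+1)=\tfrac12sn^2+(\xi+2k/h)\,n+O(1).$$

**Case 4.** $k\le-a/3$. For $i+1\le N$ we have $h(i+1)\le-kN$, so (3.6) is positive. The unique maximum is $D(3N)=(e+3)N$.

This proves the degree formulas.

## 4 Proof of the existence of the surfaces

### 4.1 Movies

We describe surfaces by their level curves, in the manner of Hatcher and Oertel [12].

The complement of a neighborhood of the braid axis is swept out by round discs, the *pages*. We draw the three points of $K$ in a page as small circles, and denote the outer circle by $\infty$. A *movie* is a periodic family of systems of disjoint arcs in the pages, with ends on these four circles, which changes by isotopy and by saddles. Let there be $N$ ends on each small circle and $m$ ends on $\infty$.

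We measure angles in full counterclockwise turns. Let $\tau$ be the sum of the angles through which the ends on the small circles move during one period. Let $\tau_\infty$ be the same sum for the ends on $\infty$. If $\tau_\infty=0$, the ends on $\infty$ trace $m$ meridians of the axis, which we cap off by discs. The framing of $K$ by a constant direction in the pages has self-linking number $e$. So we obtain a surface $S\subset M$ with
$$\#S=N,\qquad\text{slope}(S)=e+\tau/N,\qquad\chi(S)=m-(\text{number of saddles}). \tag{4.1}$$

Place the punctures $P,Q,R$ at the vertices of an equilateral triangle, in the directions $210^\circ$, $330^\circ$, $90^\circ$ from the center. After each letter we rename them according to their positions. Let $\sigma=\sigma_2$ be the half twist along $PQ$. By (2.1), $w$ is a word with $a+b$ letters $\sigma$ and $b$ letters $\delta^{-1}$, and *each $\delta^{-1}$ stands cyclically between two letters $\sigma$*.

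We use three arc systems. In each, there are $u$ parallel arcs along the side $PQ$, and $z$ parallel radial arcs $R\infty$, called the *leg*.

- **System I** (family 1) has in addition $y$ arcs along each of $PR$ and $QR$. We take $y=2(k-b)$, $z=m=2(a+b)$, $u=y+z$. Then $N=2g$.
- **System II** (family 3) has in addition $y$ radial arcs from each of $P$ and $Q$ to $\infty$. We take $y=-2k$, $u=2(a+3k)$, $z=u+y$. Then $N=2h$ and $m=2a$.
- **System III** (family 2, with $0<k<b$) has no further arcs. We take $u=z=N=m=2b$.

Each letter takes the system to itself, as follows.

*The factor $\Delta^{2k}$.* Rotate the page rigidly. This adds $3kN$ to $\tau$ and $km$ to $\tau_\infty$.

*The letter $\sigma$.* Rotate the segment $PQ$ through half a turn about its midpoint. The arcs $PQ$ add $u$ to $\tau$. The two families of $y$ arcs exchange places, and their angles cancel. Halfway, the punctures lie on a vertical line, in the order $P,Q,R$ from south to north. At this moment we perform the following saddles.

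- In System I, the arcs $PR$ pass west of $Q$. Move them one at a time to the east, each by a saddle with the easternmost arc of the leg, along a path going round the south of $P$. Straightening the two new arcs turns one end at $P$ by $1$, two ends at $R$ by $-\frac12$ each, and one end at $\infty$ by $-1$.
- In System II, the arcs $Q\infty$ pass east of $P$. Move them one at a time to the west, each by a saddle with the westernmost arc of the leg, along a path passing between $Q$ and $R$. This turns one end at $Q$ and one at $R$ by $1$ each, and two ends at $\infty$ by $\frac12$ each.
- In System III no saddle is needed.

*The letter $\delta^{-1}$.* Rotate the page clockwise by $120^\circ$. This adds $-N$ to $\tau$ and $-m/3$ to $\tau_\infty$. Then, before renaming, perform saddles that turn an arc $PQ$ and an arc $R\infty$ into arcs $QR$ and $P\infty$. There are two kinds.

- The path of an *outer* saddle stays outside the triangle and passes by $Q$. It turns the ends at $P,Q,R,\infty$ by $-\frac5{12},\frac56,-\frac5{12},-\frac23$.
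- The path of an *inner* saddle starts inside the triangle and leaves it between $P$ and $R$. It turns these ends by $\frac7{12},-\frac16,\frac7{12},\frac13$.

We use $z$ outer saddles in System I, and $u$ inner saddles in System II. In System III we use $2k$ outer and $2(b-k)$ inner saddles.

Adding up the contributions gives:

| System | $\tau_\infty$ | $\tau$ | saddles |
|---|---|---|---|
| I | $(k-b)m-(a+b)y$ | $(3k-b)N+(a+b)u$ | $(a+b)y+bm$ |
| II | $km+ay$ | $(3k+a+b)N+ay$ | $ay+bN$ |
| III | $kN-2kb$ | $(2k+a+b)N$ | $bN$ |

**Lemma 4.1.** *Each of the three movies defines a surface $S$. Every component $S'$ of $S$ has slope $s$ and satisfies $\chi(S')/\#S'=\xi<0$, with $s$ and $\xi$ as in Theorem* 1.1.

*Proof.* Our choice of weights gives $\tau_\infty=0$. By (4.1), the slope and the ratio $\chi(S)/N$ in the three systems are
$$e+3k-b+\frac{(a+b)(a+k)}g\quad\text{and}\quad\frac{(1-k)(a+b)}g,$$
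$$9k+2a-\frac{ak}h\quad\text{and}\quad\frac{a(1+k)}h-b,$$
$$2a+8k\quad\text{and}\quad1-b.$$
These are the values in Theorem 1.1. The ratio is negative because $k\ge2$, $a\ge4$ and $b\ge2$, respectively.

A component of $S$ is given by a movie of the same kind with fewer arcs, and again has $\tau_\infty=0$. In Systems I and II this equation determines the weights up to a common factor. In System III it determines the total number of outer saddles per sheet. So the slope and the ratio are the same as for $S$. $\square$

### 4.2 Complementary regions

Cut a page along its arcs. The *corners* of a resulting region are the arcs in which it meets the four circles. A region between two parallel arcs is a *rectangle*, and has two corners.

The following parts of $X$ are fibred by intervals with both ends on $S$:

- the rectangles;
- neighborhoods of the corners of the other regions;
- the space between two consecutive parallel saddles;
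- the parts of the neighborhood of the axis between consecutive caps.

They fit together to an $I$-bundle $Y$. Its complement $G$ is swept out by the remaining regions, with their corners trimmed. The sutures run along these corners. When a region splits off or absorbs a rectangle, the sutures along the two corners of that rectangle join in a U-turn.

**Lemma 4.2.** *The surfaces of Systems* I *and* II *are essential.*

*Proof.* Write $(U,V)=(R,\infty)$ in System I and $(U,V)=(\infty,R)$ in System II. Between two letters there are exactly two regions that are not rectangles. One is a triangle with corners $P,Q,U$. The other is a pentagon with corners $P,Q,U_Q,V,U_P$ in cyclic order, where $U_P$ and $U_Q$ lie on $U$.

Each letter has at least two saddles, and they are parallel. The first splits the pentagon into a triangle and a rectangle. The last joins one of the two triangles to a rectangle, and so creates the next pentagon. Thus $G$ is swept out by two discs, and consists of solid tori whose meridian discs are the triangles.

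The table lists the two corners that the pentagon loses at the first saddle, named as before the letter. It also lists the two corners that the next pentagon gains at the last saddle, named as after the letter.

| | $\sigma$: lost | $\sigma$: gained | $\delta^{-1}$: lost | $\delta^{-1}$: gained |
|---|---|---|---|---|
| I | $V,U_P$ | $V,U_Q$ | $Q,U_Q$ | $P,U_P$ |
| II | $V,U_Q$ | $V,U_P$ | $P,U_P$ | $Q,U_Q$ |

Consecutive letters are $\sigma\sigma$, $\sigma\delta^{-1}$ or $\delta^{-1}\sigma$. In each case the pair gained at the first letter and the pair lost at the second have exactly one corner in common. So during the life of a pentagon, two sutures run straight through, and the third makes a zigzag that can be straightened. Hence the sutures of each solid torus are essential, and have geometric intersection number 3 with a meridian.

It remains to find the linking numbers of the cores with $K$. Between letters, represent the two regions by points just north and just south of the midpoint of $PQ$. We follow the sum of the angles through which such a point turns about the three punctures. This sum does not change when the point moves along an axis of symmetry of the triangle without meeting a puncture.

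The factor $\Delta^{2k}$ contributes $3k$. During a letter $\sigma$ both points ride with the segment $PQ$, which contributes $1$. During a letter $\delta^{-1}$ the rigid rotation contributes $-1$, and the points must then be brought back to their positions.

In System II both return along axes of symmetry. So each passage around the braid axis contributes
$$3k+(a+b)-b=a+3k>0.$$

In System I the inner point returns along axes of symmetry. The outer point travels clockwise by $240^\circ$ around the triangle, passing first $P$ and then $R$, which contributes a further $-2$. So each passage contributes at least
$$3k+(a+b)-3b>0.$$

The claim now follows from Lemmas 2.1 and 4.1. $\square$

**Lemma 4.3.** *The surface of System* III *is essential.*

*Proof.* Each letter $\delta^{-1}$ has at least two inner and two outer saddles. Perform the first inner and the first outer saddle simultaneously, and likewise the last ones.

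Between two letters $\delta^{-1}$, the only region that is not a rectangle is an annulus surrounding the arcs $PQ$. It has corners $P,Q$ on one boundary component and $R,\infty$ on the other. It is created from two rectangles along $PR$ and $Q\infty$, and is later cut into two rectangles along $QR$ and $P\infty$. Hence $G$ consists of $b$ solid tori of the form annulus $\times$ interval. Each core encircles $P$ and $Q$, so its linking number with $K$ is $\pm2$.

Let $j\ge1$ letters $\sigma$ occur during the life of such an annulus. Seen from the midpoint of $PQ$, the arc $PR$ starts at the angle $180^\circ$, and the arc $QR$ at the angle $0^\circ$. Each $\sigma$ adds $180^\circ$ to the former. So the two spanning arcs at the bottom of the solid torus differ from the two at the top by $j+1$ half turns.

The sutures consist of these four arcs and the four corners. Altogether they run twice in the meridian direction and $j+1$ times in the direction of the core. Thus they are essential, and have intersection number $j+1\ge2$ with a meridian. Lemmas 2.1 and 4.1 apply. $\square$

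### 4.3 The remaining spanning surfaces

We still need the two ends of family 2, and family 4.

For a closed 3-braid diagram, let $S$ be the checkerboard surface that contains the regions between the second and third strand. Suppose all letters of index 2 are positive, and there are $c$ of them, and $b$ letters of index 1. Then $S$ has $c+1$ discs and $c+b$ crossings, and it differs from the oriented smoothing exactly at the letters of index 2. So
$$\text{slope}(S)=2c,\qquad\chi(S)=1-b. \tag{4.2}$$

**Case 1.** $k=0$. The diagram of $w$ is reduced and alternating, so $S$ is essential (see [6]). Since $c=a$, (4.2) gives the required values.

**Case 2.** $k=b\ge2$. Since $\Delta^2\sigma_1^{-1}=\sigma_2^2\sigma_1\sigma_2^2$, the braid $\beta$ is conjugate to
$$\sigma_2^{c_1}\sigma_1\cdots\sigma_2^{c_b}\sigma_1,\qquad c_j\ge4,\qquad\sum c_j=a+4k.$$
Again (4.2) gives the required values. We show that $S$ is essential.

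The complement $H$ of a regular neighborhood of $S$ in $S^3$ is a handlebody of genus $b$. We may regard $K$ as a curve on $\partial H$ with $\partial H\setminus K\cong\operatorname{int}\tilde S$. Let $f_1,\dots,f_b$ be the unshaded regions between the first two strands, and $f_0$ the one beyond the third strand. The group $\pi_1(H)$ is free on the loops $\gamma_j$ that pass down through $f_j$ and up through $f_0$. Put $\gamma_0=1$.

The word of $K$ is read as follows. An edge of the diagram adjacent to $f_j$ contributes $\gamma_j$ if it leads from an overcrossing to an undercrossing, and $\gamma_j^{-1}$ in the opposite situation. Other edges contribute nothing.

In a positive braid, the contributing edges are those where a strand reverses its horizontal direction. In our diagram all reversals of one kind are adjacent to $f_0$, since no two letters $\sigma_1$ are adjacent. So all letters of the word have the same sign, say positive, and the word is cyclically reduced.

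The syllable $\sigma_2^{c_j}$ has $c_j-1\ge3$ interior edges in the second position, and each contributes $\gamma_j$. Along $K$, the first of them is followed by the third, and the last by the first one of the next syllable. So the cyclic word contains $\gamma_j\gamma_j$ and $\gamma_j\gamma_{j+1}$ for every $j$ modulo $b$. Its Whitehead graph therefore contains a cycle through all $2b$ vertices.

Whitehead's lemma [19] states that a cyclically reduced word conjugate into a proper free factor has a Whitehead graph that is disconnected or has a cut vertex. Hence $K$ lies in no proper free factor. A compressing disc for $\partial H\setminus K$ would place it in one. So $\tilde S$ is incompressible, and $S$ is essential.

**Case 3.** $k\le-a/3$. The factor $\Delta^{2k}$ supplies at least $a$ factors $\delta^{-1}$. Move one of them next to each positive letter, which changes bands only into bands. By Section 2.2, $\beta$ then becomes a product of inverses of bands, necessarily $-e$ of them.

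Three discs joined by these bands form a Seifert surface with $\chi=3+e$. It has minimal genus by Bennequin's inequality [4], so it is essential. Its slope is 0.

With Lemmas 4.1–4.3, this completes the proof of Theorem 1.1. $\square$

### 4.4 On the exceptional colors

The exceptional colors occur precisely in family 3 when $a$ is odd and coprime to $k$. For all these knots the linear coefficient $\xi(n)$ is non-constant, with period $h=a+2k$, while the slope $s(n)$ is constant. Every odd $h\ge3$ occurs, as one sees by taking $k=-1$, $b=1$ and $a=h+2$.

Our surface realizes the larger of the two values of $\xi(n)$, which is all that the conjecture requires. We make no claim that the smaller value $\xi+2k/h$ is realized by an essential surface.
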